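\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Initial Tukey chains in all countable dimensions]{Initial Tukey chains below non-p-points in all countable dimensions}
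\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen proved that the nonprincipal ultrafilters Tukey reducible to the generic ultrafilter for $\mathcal{P}(\om^k)/\Fin^{\otimes k}$ fall into a chain of $k$ Tukey types. We determine the corresponding structure for $\mathcal{P}(\om^\al)/\Fin^{\otimes\al}$, for every countable ordinal $\al\ge1$. It is always a chain, given by an explicit set of cuts in an ultrapower of $\om$. For infinite $\al$, continuum many of its types contain no Rudin-Keisler predecessor of the generic ultrafilter. Under CH exactly two infinite order types occur, one for $\al=\om$ and one for all $\al>\om$. The proof rests on a classification, in ZFC, of the Tukey types of all countable Fubini iterates of selective ultrafilters. This also shows that under CH every finite distributive lattice is an initial Tukey structure.
\end{abstract}

\maketitle

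\section{Introduction}\label{sec.intro}

Exact descriptions of initial segments of the Tukey order on ultrafilters go back to a theorem of Todorcevic in \cite{RT}: every nonprincipal ultrafilter Tukey below a selective ultrafilter $\cU$ is isomorphic to a Fubini iterate of $\cU$, and so has the Tukey type of $\cU$. His method was later used to find decreasing well-ordered chains \cite{DT14,DT15} and finite Boolean algebras \cite{DMT} below suitable p-points. \"Ozalp \cite{Oz} found the four nonprincipal types below a stable ordered-union ultrafilter.

We recall the terminology. Ultrafilters are on countable sets, and $f(\cU)$ is the image of $\cU$ under $f$. We write $\cV\le_{RK}\cU$ if $\cV=f(\cU)$ for some $f$, and $\cV\cong\cU$ if $f$ can be taken one-to-one on a member of $\cU$. For filters $\cV$ and $\mathcal F$, we write $\cV\le_T\mathcal F$ if there is a $\sse$-monotone map $g:\mathcal F\to\cV$ whose range is a base of $\cV$. This is equivalent to the usual definition of Tukey reducibility (see \cite{DT11}), and it follows from $\le_{RK}$. The {\em initial Tukey structure below $\cU$} is the poset of Tukey types of ultrafilters $\cV\le_T\cU$. We count the principal type as its least element.

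Let $\cG_\al$ be generic for $\mathcal{P}(\om^\al)/\Fin^{\otimes\al}$. Blass, Dobrinen and Raghavan \cite{BDR} showed that the Tukey type of $\cG_2$ is neither least nor greatest among nonprincipal types. The main theorem of Dobrinen's paper \cite{D1} is that, for finite $k$, each nonprincipal $\cV\le_T\cG_k$ is Tukey equivalent to one of the $k$ coordinate projections of $\cG_k$. Thus the Tukey and Rudin-Keisler structures below $\cG_k$ are the same finite chain. In \cite{D2} she constructed topological Ramsey spaces for all countable $\al$ and proved Ramsey-classification theorems for them. She announced there that for infinite $\al$ both structures {\em contain} linear orders of size continuum, and left their classification to later work (see also \cite{D3}). We have not found such a classification in the literature.

In this paper we determine the initial Tukey structure below $\cG_\al$ for every $1\le\al<\om_1$. View $\cG_\al$ as an ultrafilter on the leaves of a well-founded tree. In the ultrapower of $\om$ by $\cG_\al$, the level of the generic leaf is a number $\lambda$, which is nonstandard when $\al$ is infinite. Each $x$ in $L=[0,\lambda]$ gives a projection $\pi_x(\cG_\al)$, whose own ultrapower of $\om$ is a set $N_x$ of possibly nonstandard numbers. Theorem \ref{thm.main} states that the initial Tukey structure is the chain
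\[
\Lambda=\{\sup F[N_x],\ \inf F[N_x]\ :\ x\in L,\ F\text{ an internal function into }L\},
\]
formed in the Dedekind completion of $L$. The Rudin-Keisler structure is $L$ itself. That last statement is closely related to the canonical equivalence relations on first approximations in \cite{D2}, and we claim no priority for it.

For finite $\al$ we have $\Lambda=L$, which is the theorem of \cite{D1}. For infinite $\al$ the two structures come apart, and $\Lambda\setminus L$ has size continuum. When $\al=\om$, $\Lambda$ is obtained from $L$ by adding suprema and infima of countable sets. When $\al>\om$, there are further types, of uncountable character on both sides. Under CH we compute the order type, and it is the same for all $\al>\om$ (Theorem \ref{thm.CH}).

Theorem \ref{thm.main} holds equally for sums of pairwise non-isomorphic selective ultrafilters along the tree, with no genericity assumption, and we deduce the generic case from this one. The use of such sums to study $\cG_2$ is due to \cite{BDR}; see also \cite{Bl15}. The main tool is Theorem \ref{thm.supp}, which gives a complete invariant for the Tukey type of any countable Fubini iterate of selective ultrafilters. Tukey types of general sums were studied by Benhamou \cite{Be}, who showed in particular how sums of monotone sequences can realize suprema and infima. We follow Todorcevic's plan of first making a cofinal map finitary and then canonizing it. We do not use topological Ramsey spaces or the theorems of \cite{D1,D2}.

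Section \ref{sec.basics} contains a diagonalization lemma, and Section \ref{sec.schemes} introduces normal forms for Fubini iterates. The Ramsey-classification theorem is proved in Section \ref{sec.rct} and applied to cofinal maps in Section \ref{sec.cofinal}. The main theorem is proved in Section \ref{sec.Tukey}, and the order type of $\Lambda$ is found in Section \ref{sec.type}. Section \ref{sec.further} treats finite distributive lattices.

\section{Basics of selective ultrafilters}\label{sec.basics}

A nonprincipal ultrafilter is {\em selective} if every function is constant or one-to-one on one of its members. Selective ultrafilters are p-points. We write $\forall^{\cU}t$ for ``for $\cU$-almost all $t$''. For families of sets $\cV_t$, we put $\lim_{t\to\cU}\cV_t=\{E:\forall^{\cU}t\ E\in\cV_t\}$. Each natural number is identified with the set of its predecessors.

\begin{fact}\label{fact.disjoint}
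Countably many distinct p-points $\cV_n$ on $\om$ have pairwise disjoint members $E_n\in\cV_n$.
\end{fact}

\begin{proof}
Taking a pseudo-intersection of separating sets, find $E_n'\in\cV_n$ which lies in no other $\cV_m$. Let $E_n=E_n'\setminus\bigcup_{m<n}E_m'$.
\end{proof}

Through Section \ref{sec.cofinal}, fix a nonempty countable set $K$, pairwise non-isomorphic selective ultrafilters $\cU_i$ ($i\in K$) on $\om$, and pairwise disjoint sets $C_i\in\cU_i$. Let
\[
\cH=\bigcap_{i\in K}\cU_i .
\]
Note that if $E\sse C_i$ and $E\notin\cU_i$, then $\om\setminus E\in\cH$. Simultaneous diagonalizations of the following kind are familiar from Blass \cite{Bl88}.

\begin{lem}\label{lem.diag}
Let $A_a\in\cH$ for each finite $a\sse\om$. There is an $X\in\cH$ such that $t\in A_a$ whenever $t\in X$ and $a\sse X\cap t$.
\end{lem}

\begin{proof}
Assume $K\sse\om$ and put $A_n'=\bigcap_{a\sse n}A_a$. Choose $Y_i\in\cU_i$ contained in $A_i'$ and almost contained in every $A_n'$. Then $Y=\bigcup_iY_i\in\cH$ is contained in $A_\emptyset$ and almost contained in every $A_n'$. Take $0=n_0<n_1<\cdots$ with $Y\setminus n_{j+1}\sse A'_{n_j}$, and let $e(t)=j$ for $n_j\le t<n_{j+1}$.

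The map $e$ is one-to-one on a member of each $\cU_i$. Hence $e(\cU_i)$ and $(e+1)(\cU_i)$ are isomorphic to $\cU_i$, and they differ from each other by parity. So all these ultrafilters are distinct, and Fact \ref{fact.disjoint} gives sets $E_i\in e(\cU_i)$ and $E_i'\in(e+1)(\cU_i)$, all pairwise disjoint. Choose $X_i\in\cU_i$, $X_i\sse Y$, on which $e$ is one-to-one, with $e[X_i]\sse E_i$ and $(e+1)[X_i]\sse E_i'$. Let $X=\bigcup_iX_i$.

If $m<t$ are in $X$, then $e(t)\ge e(m)+2$. Thus $t\in A'_{n_{e(m)+1}}\sse A_a$ for every $a\sse m+1$. Since also $X\sse A_\emptyset$, the set $X$ is as required.
\end{proof}

We often use the lemma in the following form. Suppose that to each pair of finite sets we attach a requirement on $t$ which holds on a member of $\cH$. Then there is an $X\in\cH$ each of whose elements $t$ meets all requirements attached to pairs of subsets of $X\cap t$.

\section{Schemes and their ultrafilters}\label{sec.schemes}

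For finite $p\sse\om$ and $t$ greater than all elements of $p$, write $p\cat t$ for $p\cup\{t\}$.

\begin{defn}
A {\em scheme} is a nonempty family $P\sse[\om]^{<\om}$, closed under initial segments and with no infinite chain of end-extensions, such that for each $p\in P$ one of the following holds.
\begin{enumerate}
\item The set $\{t:p\cat t\in P\}$ is empty. Then $p$ is {\em terminal}.
\item The set $\{t:p\cat t\in P\}$ is a subset of $C_i$ belonging to $\cU_i$, for some $i\in K$. Then $i$ is the {\em label} of $p$, denoted $\rho(p)$.
\end{enumerate}
Let $\partial P$ be the set of terminal members. Define ultrafilters $\cW_P^p$ on $[\om]^{<\om}$ by recursion. If $p$ is terminal, $\cW^p_P$ is principal at $p$. Otherwise
\[
\cW_P^p=\lim_{t\to\cU_{\rho(p)}}\cW_P^{p\cat t}.
\]
We call $\cW_P=\cW_P^\emptyset$ a {\em scheme ultrafilter}. A scheme ultrafilter $\cW$ {\em lives on} $Z\sse\om$ if $[Z]^{<\om}\in\cW$. The family of all such $Z$ is denoted $\Supp(\cW)$.
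\end{defn}

The family $\Supp(\cW)$ is closed under supersets and finite intersections.

\begin{rem}
The {\em countable Fubini iterates of selective ultrafilters} form the least class which contains the principal ultrafilters and is closed under isomorphism and under sums indexed by selective ultrafilters. The sum of the $\cW_{P_t}$ along $\cU_i$ is isomorphic to the ultrafilter of the scheme
\[
\{\emptyset\}\cup\{\{t\}\cup p:\ t\in C_i,\ p\in P_t,\ p\cap(t+1)=\emptyset\}.
\]
By induction, any countably many such iterates are isomorphic to scheme ultrafilters over a single family $(\cU_i)_{i\in K}$.
\end{rem}

For $E\sse[\om]^{<\om}$ and $X\sse\om$, let $E|X=\{p\in E:p\sse X\}$.

\begin{lem}\label{lem.base}
Let $P$ be a scheme. For $X\in\cH$, the family $P|X$ is a scheme with set of terminal members $\partial P|X$, and $\cW_{P|X}=\cW_P$. The sets $\partial P|X$, $X\in\cH$, form a base of $\cW_P$. In particular, $\cH\sse\Supp(\cW_P)$ and $\cW_P\le_T\cH$.
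\end{lem}

\begin{proof}
The first assertion follows by induction on rank in $P$. Let $E\in\cW_P$, and call $p\in P$ {\em good} if $E\in\cW_P^p$. To each good $p$ attach the requirement that $p\cat t$ is good if it belongs to $P$. This holds on a member of $\cH$. For the $X$ given by Lemma \ref{lem.diag}, every member of $P|X$ is good, by induction on its size. Thus $\partial P|X\sse E$.
\end{proof}

The next lemma is a version of the free set theorem for schemes.

\begin{lem}\label{lem.free}
For each scheme $P$ and $f:\partial P\to\om$, there is an $X\in\cH$ such that $f(q)\notin X\setminus q$ for all $q\in\partial P|X$.
\end{lem}

\begin{proof}
Say that $p\in P$ {\em accepts} $k$ if $f^{-1}\{k\}\in\cW_P^p$. Each $p$ accepts at most one number. By Lemma \ref{lem.diag} there is an $X\in\cH$ such that, for $t\in X$, $p\in P|(X\cap t)$ and $k\in X\cap t$:
\begin{enumerate}
\item[(a)] $p$ does not accept $t$;
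\item[(b)] if $p$ does not accept $k$ and $p\cat t\in P$, then $p\cat t$ does not accept $k$.
\end{enumerate}
Let $q\in\partial P|X$ and $k\in X\setminus q$. By (a), $q\cap k$ does not accept $k$. The remaining elements of $q$ exceed $k$, so by repeated use of (b), $q$ does not accept $k$. That is, $f(q)\ne k$.
\end{proof}

\begin{cor}\label{cor.rigid}
If $\cW$ and $\cW'$ are scheme ultrafilters and $f(\cW)=\cW'$, then $f(q)\sse q$ for $\cW$-almost all $q$. Isomorphic scheme ultrafilters are equal.
\end{cor}

\begin{proof}
Otherwise choose $g(q)\in f(q)\setminus q$ for almost all $q$, and apply Lemma \ref{lem.free} to $g$. Both ultrafilters live on the resulting $X$. So for almost all $q$ we have $q\sse X$ and $g(q)\in X\setminus q$, a contradiction. For the second assertion, apply the first to an isomorphism and to its inverse.
\end{proof}

\section{A Ramsey-classification theorem}\label{sec.rct}

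The following theorem takes the place of the Pudl\'ak-R\"odl Theorem \cite{PR}. The states in its proof correspond to the mixing classes of the usual arguments (as in \cite{DT14,D1}). They are merged in the way one minimizes an automaton.

\begin{thm}\label{thm.rc}
For each scheme $P$ and $f:\partial P\to\om$, the ultrafilter $f(\cW_P)$ is isomorphic to a scheme ultrafilter.
\end{thm}

\begin{proof}
Define the {\em state} $\tau(p)$ of $p\in P$ by recursion. If $p$ is terminal, let $\tau(p)=(0,f(p))$; states of this form are called {\em final}. If $p$ is not terminal, let $g_p(t)=\tau(p\cat t)$ for those $t$ with $p\cat t\in P$.
\begin{itemize}
\item If $g_p$ is constant on a member of $\cU_{\rho(p)}$, call $p$ {\em idle} and let $\tau(p)$ be that constant.
\item Otherwise call $p$ {\em active} and let $\tau(p)=(1,\rho(p),[g_p])$. Here $[g_p]$ is the element represented by $g_p$ in the ultrapower of the universe by $\cU_{\rho(p)}$.
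\end{itemize}

The {\em rank} of a state $\sigma$ is the least rank in $P$ of a $p$ with $\tau(p)=\sigma$. If $\sigma$ is not final, fix a $p$ of that rank with $\tau(p)=\sigma$, and put $G_\sigma=g_p$. This $p$ is active by minimality, and every value of $G_\sigma$ has smaller rank than $\sigma$.

Build a scheme $Q$ together with a state $\theta(q)$ for each $q\in Q$. Start with $\theta(\emptyset)=\tau(\emptyset)$. If $\theta(q)=(0,k)$, make $q$ terminal and put $e(q)=k$. If $\theta(q)=\sigma$ is not final, put $q\cat t$ into $Q$ for every $t$ in the domain of $G_\sigma$ which exceeds all elements of $q$, and let $\theta(q\cat t)=G_\sigma(t)$. Ranks of states decrease along $Q$, so $Q$ is a scheme.

\begin{claim}\label{claim.same}
If $\tau(p)=\theta(q)$, then $f(\cW_P^p)=e(\cW_Q^q)$.
\end{claim}

\begin{proof}
Use induction on the rank of $p$. If $p$ is terminal, then so is $q$, and $e(q)=f(p)$. If $p$ is idle, then $\tau(p\cat t)=\theta(q)$ for $\cU_{\rho(p)}$-almost all $t$. If $p$ is active, then $\rho(p)=\rho(q)$ and $\tau(p\cat t)=\theta(q\cat t)$ for $\cU_{\rho(p)}$-almost all $t$. In both cases apply the induction hypothesis and take the limit in $t$.
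\end{proof}

\begin{claim}\label{claim.inj}
There is an $X\in\cH$ such that $e$ is one-to-one on $\partial Q|X$.
\end{claim}

\begin{proof}
To $q,q'\in Q$ attach the following requirements on $t$.
\begin{enumerate}
\item[(a)] If $q\cat t\in Q$, then $\theta(q\cat t)\ne\theta(q')$.
\item[(b)] If $q\cat t,\,q'\cat t\in Q$ and $\theta(q)\ne\theta(q')$, then $\theta(q\cat t)\ne\theta(q'\cat t)$.
\end{enumerate}
Requirement (a) holds on a member of $\cH$ because no $G_\sigma$ is almost everywhere constant. Requirement (b) is vacuous unless $q$ and $q'$ have the same label $i$. In that case, if their states differ, then $G_{\theta(q)}$ and $G_{\theta(q')}$ differ $\cU_i$-almost everywhere. So (b) also holds on a member of $\cH$. Let $X$ be given by Lemma \ref{lem.diag}.

Take distinct $q,q'\in\partial Q|X$, and let $t$ be the least element of their symmetric difference. We show that $\theta(q\cap n)\ne\theta(q'\cap n)$ for all $n>t$. For $n=t+1$ this follows from (a). In passing from $n$ to $n+1$, nothing changes if $n$ is in neither set. If $n$ is in exactly one of them, use (a), and if it is in both, use (b). Taking $n$ large gives $e(q)\ne e(q')$.
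\end{proof}

By the two claims, $f(\cW_P)=e(\cW_Q)\cong\cW_Q$.
\end{proof}

\section{Cofinal maps from products of selective ultrafilters}\label{sec.cofinal}

When $K$ is a singleton, the next result is essentially Todorcevic's theorem from \cite{RT}. The reduction of a monotone map to finite sets follows the ideas of \cite{DT11,RT,BDR}.

\begin{thm}\label{thm.belowH}
An ultrafilter is Tukey reducible to $\cH$ if and only if it is isomorphic to a scheme ultrafilter. This scheme ultrafilter is unique.
\end{thm}

\begin{proof}
Lemma \ref{lem.base} gives one direction, and Corollary \ref{cor.rigid} gives uniqueness. Let $\cV$ be an ultrafilter on $\om$, and let $g:\cH\to\cV$ witness $\cV\le_T\cH$. Say that a finite set $a$ {\em secures} $k$ if $k\in g(X)$ whenever $a\sse X\in\cH$.

\begin{claim}\label{claim.secure}
Every $Y\in\cH$ has a finite subset which secures some number.
\end{claim}

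\begin{proof}
Suppose not. For finite $a\sse Y$ and $k<\om$, choose $X_{a,k}\in\cH$ containing $a$, with $k\notin g(X_{a,k})$. Let $A_a=Y\cap\bigcap_{k<|a|}X_{a,k}$ for $a\sse Y$, and $A_a=Y$ for other $a$. Let $X\sse Y$ be given by Lemma \ref{lem.diag}. If $a$ consists of the first $k+1$ elements of $X$, then $X\sse X_{a,k}$, so $k\notin g(X)$. Hence $g(X)=\emptyset$, which is impossible.
\end{proof}

Give rank $0$ to each finite set which secures some number. Recursively, give rank $\gamma$ to a set $a$ not yet ranked if, for some $i\in K$, the set $a\cat t$ has rank less than $\gamma$ for $\cU_i$-almost all $t$. If $a$ never receives a rank, then $\{t:a\cat t\text{ is unranked}\}\in\cH$. So if $\emptyset$ were unranked, Lemma \ref{lem.diag} would give a member of $\cH$ all of whose finite subsets are unranked. This contradicts Claim \ref{claim.secure}.

Starting from $\emptyset$ and always passing to sets of smaller rank, we obtain a scheme $P$ whose terminal members have rank $0$. For $p\in\partial P$, let $f(p)$ be a number secured by $p$. Then $f[\partial P|X]\sse g(X)$ for every $X\in\cH$. Therefore $\cV\sse f(\cW_P)$, and equality holds since $\cV$ is an ultrafilter. Now apply Theorem \ref{thm.rc}.
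\end{proof}

By the remark in Section \ref{sec.schemes}, the following theorem decides Tukey reducibility between any two countable Fubini iterates of selective ultrafilters.

\begin{thm}\label{thm.supp}
For scheme ultrafilters $\cW$ and $\cW'$,
\[
\cW\le_T\cW'\iff\Supp(\cW')\sse\Supp(\cW).
\]
\end{thm}

\begin{proof}
Let $\cW=\cW_P$, and suppose $\Supp(\cW')\sse\Supp(\cW)$. For $E\in\cW'$ we have $\bigcup E\in\Supp(\cW')$. So
\begin{equation}\label{eq.map}
E\longmapsto\partial P\,|\,{\textstyle\bigcup}E
\end{equation}
is a monotone map from $\cW'$ to $\cW$. For $X\in\cH$ it sends $[X]^{<\om}$ to $\partial P|X$, so its range is a base.

Conversely, suppose $\cW\le_T\cW'$ and $Z\in\Supp(\cW')$. Let $J=\{i\in K:Z\in\cU_i\}$ and $C_J=\bigcup_{i\in J}C_i$. Since $C_J\cup(\om\setminus Z)\in\cH$, the ultrafilter $\cW'$ lives on $C_J$. By Lemma \ref{lem.base}, it is the ultrafilter of a scheme with all labels in $J$.

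If $J=\emptyset$, then $\cW'$ and $\cW$ are principal, so $\cW=\cW_{\{\emptyset\}}$ and $\cW$ lives on $Z$. Otherwise, apply Lemma \ref{lem.base} and Theorem \ref{thm.belowH} to the subfamily $(\cU_i)_{i\in J}$. They show that $\cW$ is isomorphic to the ultrafilter of a scheme with labels in $J$. By Corollary \ref{cor.rigid} it equals that ultrafilter, so $\cW$ lives on $C_J$. It also lives on $Z\cup(\om\setminus C_J)\in\cH$, and hence on $Z$.
\end{proof}

\section{The Tukey structure below the generic ultrafilters forced by $\mathcal{P}(\om^\al)/\Fin^{\otimes\al}$}\label{sec.Tukey}

Let $(T,\tle)$ be a countably infinite rooted tree with no infinite branch, in which every node that is not a leaf has infinitely many children. We take the nodes to be the natural numbers, with root $0$ and with each node smaller than its children. Let $K$ be the set of non-leaves, and let $C_s$ be the set of children of $s\in K$. Let $B$ be the set of leaves and $B_s=\{b\in B:s\tle b\}$. Write $|t|$ for the level of $t$, and $b\re n$ for the node on level $n$ at or below $b$.

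A {\em subtree} is a downward closed set containing $0$. It is {\em full} if it contains infinitely many children of each of its non-leaves. The ideal $\Fin^T$ consists of the sets $E\sse B$ which do not contain $Y\cap B$ for any full subtree $Y$. Equivalently, $E\in\Fin^T$ if, for all but finitely many children $t$ of $0$, the set $E\cap B_t$ is in the corresponding ideal for the tree above $t$.

A single node is {\em $0$-uniform}. A tree is {\em $(\beta+1)$-uniform} if the trees above the children of the root are $\beta$-uniform. For limit $\al$, it is {\em $\al$-uniform} if those trees are $\al_n$-uniform for a sequence $\al_n$ increasing to $\al$. For $\al$-uniform $T$, the algebra $\mathcal{P}(B)/\Fin^T$ is what is meant by $\mathcal{P}(\om^\al)/\Fin^{\otimes\al}$; this covers all the uniform barriers of \cite{D2}. Uniformity is not needed in this section.

\begin{defn}
Let $\cU_s\ni C_s$ ($s\in K$) be pairwise non-isomorphic selective ultrafilters. Define ultrafilters $\cG^s$ on $B$ as follows. For a leaf $s$, $\cG^s$ is principal at $s$. For $s\in K$, $\cG^s=\lim_{t\to\cU_s}\cG^t$. We call $\cG^0$ a {\em selective $T$-sum}.
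\end{defn}

\begin{defn}\label{def.Lambda}
Let $\cG$ be an ultrafilter on $B$. In the ultrapower $\om^B/\cG$, let $\lambda=[b\mapsto|b|]$ and $L=\{x:x\le\lambda\}$. For $x\in L$, choose a representative with $x(b)\le|b|$ and put
\[
\pi_x(b)=b\re x(b),\qquad N_x=\{[j\circ\pi_x]:j\in\om^T\}.
\]
An {\em internal function} $F:\om^B/\cG\to L$ is one of the form $F([n])=[b\mapsto F_{n(b)}(b)]$, where the $F_m:B\to\om$ ($m<\om$) satisfy $F_m(b)\le|b|$. Let $\overline L$ be the Dedekind completion of $L$, and let
\[
\Lambda=\{\sup F[N_x],\ \inf F[N_x]\ :\ x\in L,\ F\text{ internal}\}\sse\overline L.
\]
The {\em height} of an ultrafilter $\cV$ is
\[
\hgt(\cV)=\sup\{x\in L:\pi_x(\cG)\le_{RK}\cV\}\in\overline L.
\]
\end{defn}

Constant functions show that $L\sse\Lambda$. The order $L$ is discrete and has endpoints. Hence each nonempty final segment $U$ of $L$ equals $\{y\in L:y\ge\inf U\}$, and we may identify the points of $\overline L$ with these final segments.

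\begin{thm}\label{thm.main}
Let $\cG$ be a selective $T$-sum, or let $\cG$ be generic for $\mathcal{P}(B)/\Fin^T$ and work in $V[\cG]$.
\begin{enumerate}
\item The heights of the ultrafilters Tukey reducible to $\cG$ are exactly the members of $\Lambda$.
\item For $\cV,\cV'\le_T\cG$, we have $\cV\le_T\cV'$ if and only if $\hgt(\cV)\le\hgt(\cV')$.
\item For $x\in L$ and $\cV\le_T\cG$, we have $\hgt(\pi_x(\cG))=x$, and $\pi_x(\cG)\le_T\cV$ implies $\pi_x(\cG)\le_{RK}\cV$.
\item Each $\cV\le_{RK}\cG$ is isomorphic to $\pi_x(\cG)$ for exactly one $x\in L$.
\end{enumerate}
Thus the initial Tukey structure below $\cG$ is the chain $\Lambda$, and the initial Rudin-Keisler structure is the chain $L$.
\end{thm}

Until the generic case is taken up at the end of the section, $\cG=\cG^0$ is a selective $T$-sum. Schemes and $\cH$ refer to the family $(\cU_s,C_s)_{s\in K}$.

A {\em front above $s$} is a set $D$ of nodes at or above $s$ such that each $b\in B_s$ lies at or above exactly one member $\pi_D(b)$ of $D$. A {\em front} is a front above $0$. Put $\cG^s_D=\pi_D(\cG^s)$ and $\cG_D=\cG^0_D$. A front above $s$ is either $\{s\}$ or a union of fronts $D_t$ above the children $t$ of $s$. In the latter case $\cG^s_D=\lim_{t\to\cU_s}\cG^t_{D_t}$. By induction,
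\begin{equation}\label{eq.fubini}
\cG^s=\lim_{d\to\cG^s_D}\cG^d.
\end{equation}

\begin{lem}\label{lem.front}
If $x:B_s\to\om$ satisfies $|s|\le x(b)\le|b|$, then there is a front $D$ above $s$ with $b\re x(b)=\pi_D(b)$ for $\cG^s$-almost all $b$.
\end{lem}

\begin{proof}
If $x=|s|$ almost everywhere, take $D=\{s\}$. Otherwise, for each child $t$ of $s$, apply the induction hypothesis to $\max(x,|t|)$ on $B_t$. Take the union of the resulting fronts.
\end{proof}

So each $x\in L$ is {\em given by} a front $D$, in the sense that $\pi_x=\pi_D$ almost everywhere. Let $\hat t=\{u:0\tl u\tle t\}$. For a front $D$, the family
\[
P_D=\{\hat t:t\tle d\text{ for some }d\in D\}
\]
is a scheme. Its ultrafilter $\cW_D$ is the image of $\cG_D$ under the injection $d\mapsto\hat d$. In particular, $\cW_B\cong\cG$.

For $Z\sse\om$, let $Z^\circ=\{t:\hat t\sse Z\}$, which is the largest subtree inside $Z\cup\{0\}$. Call a finite set $q$ {\em connected} if $q\cup\{0\}$ is a subtree. Call a scheme ultrafilter {\em connected} if almost all $q$ are connected.

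\begin{lem}\label{lem.conn}
A scheme ultrafilter $\cW$ is Tukey reducible to $\cG$ if and only if it is connected.
\end{lem}

\begin{proof}
For $X\in\cH$, the union of $\partial P_B|X$ is $X^\circ\setminus\{0\}$. By Lemma \ref{lem.base}, these sets generate $\Supp(\cW_B)$. No member of a scheme contains $0$. So by Theorem \ref{thm.supp}, $\cW\le_T\cG$ if and only if $\cW$ lives on $X^\circ$ for all $X\in\cH$.

This holds if $\cW$ is connected, since a connected subset of $X$ lies in $X^\circ$. If $\cW$ is not connected, choose for almost all $q$ a node $f(q)\notin q\cup\{0\}$ lying below a member of $q$. Let $X$ be given by Lemma \ref{lem.free}. For almost all $q$ we have $f(q)\notin X$, and so $q\not\sse X^\circ$.
\end{proof}

By Theorem \ref{thm.belowH}, the isomorphism classes of ultrafilters Tukey below $\cG$ therefore correspond bijectively to the connected scheme ultrafilters.

For a subtree $S$, let $h_S(b)=\max\{n\le|b|:b\re n\in S\}$. By Lemma \ref{lem.front}, every member of $L$ has the form $[h_S]$.

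\begin{lem}\label{lem.height}
Let $\cW$ and $\cW'$ be connected scheme ultrafilters.
\begin{enumerate}
\item $\cW$ lives on a subtree $S$ if and only if $\hgt(\cW)\le[h_S]$.
\item $\cW\le_T\cW'$ if and only if $\hgt(\cW)\le\hgt(\cW')$.
\item For $x\in L$, we have $\hgt(\pi_x(\cG))=x$. Moreover, $\pi_x(\cG)\le_{RK}\cW$ if and only if $x\le\hgt(\cW)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\cW$ lives on $S$ and $[h_S]\le[h_{S'}]$. Let $Z=\bigcup\{\hat b:h_S(b)\le h_{S'}(b)\}$. Then $\cW_B$ lives on $Z$, and so does $\cW$ by Theorem \ref{thm.supp}. Since $S\cap Z\sse S'$, the ultrafilter $\cW$ lives on $S'$. Hence there is a point $\xi(\cW)\in\overline L$ such that $\cW$ lives on $S$ exactly when $\xi(\cW)\le[h_S]$.

A connected scheme ultrafilter lives on $Z$ exactly when it lives on the subtree $Z^\circ$. So Theorem \ref{thm.supp} shows that $\cW\le_T\cW'$ if and only if $\xi(\cW)\le\xi(\cW')$.

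Let $x$ be given by the front $D$. Then $\cW_D\cong\pi_x(\cG)$, and $\cW_D$ lives on $S$ exactly when $\pi_D(b)\in S$ for $\cG$-almost all $b$. Thus $\xi(\cW_D)=x$. In particular, $\pi_x(\cG)\le_{RK}\cW$ implies $x\le\xi(\cW)$.

Conversely, suppose $0<x\le\xi(\cW)$. The nodes strictly below members of $D$ form a subtree $S$ with $[h_S]=x-1$, so $\cW$ does not live on $S$. Almost every $q$ is connected and not contained in $S$, and therefore meets $D$. Choose $f(q)\in q\cap D$. If $A\in\cG_D$, then $\cW_B$, and hence $\cW$, lives on $Z=\bigcup\{\hat b:\pi_D(b)\in A\}$. Since $Z\cap D\sse A$, we get $f(q)\in A$ for almost all $q$. So $f(\cW)=\cG_D=\pi_x(\cG)$.

It follows that $\xi(\cW)=\hgt(\cW)$, and all three assertions are proved.
\end{proof}

It remains to identify the heights. For a node $s$, call a family $U$ of subtrees of $T$ {\em $s$-admissible} if there are a front $D$ above $s$, functions $F_m:B_s\to\om$ ($m<\om$) with $F_m(b)\le|b|$, and a quantifier $\sQ\in\{\forall,\exists\}$, such that
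\begin{equation}\label{eq.adm}
S\in U\iff\forall^{\cG^s_D}d\ \ \sQ m\ \ \forall^{\cG^d}b\ \ \bigl(F_m(b)\le h_S(b)\bigr).
\end{equation}

\begin{lem}\label{lem.range}
The heights of the connected scheme ultrafilters are exactly the members of $\Lambda$.
\end{lem}

\begin{proof}
We first relate admissibility to $\Lambda$.

\begin{claim}\label{claim.translate}
The $0$-admissible families are the families $\{S:\xi\le[h_S]\}$ with $\xi\in\Lambda$.
\end{claim}

\begin{proof}
Let $x$ be given by $D$, and let $F$ be the internal function determined by $(F_m)$. The members of $N_x$ are the classes $[j\circ\pi_D]$ with $j\in\om^D$. By (\ref{eq.fubini}), $F([j\circ\pi_D])\le[h_S]$ means
\[
\forall^{\cG_D}d\ \ \forall^{\cG^d}b\ \ \bigl(F_{j(d)}(b)\le h_S(b)\bigr).
\]
Choose $j(d)$ to be a counterexample or a witness for the quantifier $\sQ m$. This shows that the right side of (\ref{eq.adm}) says $\sQ n\in N_x\ (F(n)\le[h_S])$. For $\sQ=\forall$ this means $\sup F[N_x]\le[h_S]$. For $\sQ=\exists$ it means $\inf F[N_x]\le[h_S]$, because $L$ is discrete.
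\end{proof}

\begin{claim}\label{claim.closure}
The $s$-admissible families are linearly ordered by inclusion. Moreover:
\begin{enumerate}
\item[(a)] If each $U_n$ is $s$-admissible and $\cV$ is an ultrafilter on $\om$, then $\lim_{n\to\cV}U_n$ is $s$-admissible.
\item[(b)] If $U_t$ is $t$-admissible for each child $t$ of $s$, then $\lim_{t\to\cU_s}U_t$ is $s$-admissible.
\end{enumerate}
\end{claim}

\begin{proof}
Write $S\le_sS'$ if $h_S\le h_{S'}$ holds $\cG^s$-almost everywhere. This is a total preorder. By (\ref{eq.fubini}), $s$-admissible families are upward closed in it, so any two are comparable. They all contain $T$.

For (a), the family $U=\lim_{n\to\cV}U_n$ is also upward closed and contains $T$. We may assume it differs from every $U_n$. Then there is an $A\in\cV$ such that either $U_n\subsetneq U$ for all $n\in A$, or $U\subsetneq U_n$ for all $n\in A$.

In the first case choose $S_n\in U\setminus U_n$ for $n\in A$. Each $S\in U$ lies in some $U_n$ with $n\in A$. Hence $S\in U$ if and only if $S_n\le_sS$ for some $n\in A$. Use $D=\{s\}$, $\sQ=\exists$, and the functions $h_{S_n}$.

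In the second case choose $S_n\in U_n\setminus U$ for $n\in A$. Each $S\notin U$ lies outside some $U_n$ with $n\in A$. Hence $S\in U$ if and only if $S_n<_sS$ for all $n\in A$. In particular, $h_{S_n}(b)<|b|$ almost everywhere. Use $D=\{s\}$, $\sQ=\forall$, and the functions $\min(h_{S_n}(b)+1,|b|)$.

For (b), $\cU_s$-almost all of the $U_t$ are defined with the same quantifier. Use that quantifier, the union of the fronts, and for each $m$ the union of the functions $F_m$.
\end{proof}

Let $P$ be a scheme, let $p\in P$, and let $s$ be any node. For $q$ end-extending $p$, put
\[
q[p,s]=\{u: s\tle u\text{, and }v\in q\setminus p\text{ whenever }s\tl v\tle u\}.
\]
This is the part of the tree grown from $s$ after stage $p$. Define
\[
U(p,s)=\{S:\forall^{\cW_P^p}q\ \ q[p,s]\sse S\}.
\]

\begin{claim}\label{claim.induct}
$U(p,s)$ is $s$-admissible.
\end{claim}

\begin{proof}
We use induction on the rank of $p$, for all $s$ at once. If $p$ is terminal, then $U(p,s)=\{S:s\in S\}$. Take $D=\{s\}$ and let each $F_m$ be the constant $|s|$.

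Otherwise, let $q$ end-extend $p\cat t\in P$. The parent $\rho(p)$ of $t$ is smaller than $t=\min(q\setminus p)$, so it is not in $q\setminus p$. If $\rho(p)\ne s$, it follows that $q[p,s]=q[p\cat t,s]$. Then
\[
U(p,s)=\lim_{t\to\cU_{\rho(p)}}U(p\cat t,s).
\]
If $\rho(p)=s$, then $q[p,s]=q[p\cat t,s]\cup q[p\cat t,t]$. Then
\[
U(p,s)=\lim_{t\to\cU_s}U(p\cat t,s)\ \cap\ \lim_{t\to\cU_s}U(p\cat t,t).
\]
In both cases Claim \ref{claim.closure} applies, since the intersection of two $s$-admissible families is one of them.
\end{proof}

For connected $q$ we have $q[\emptyset,0]=q\cup\{0\}$. So if $\cW_P$ is connected, $U(\emptyset,0)$ is the family of subtrees on which it lives. Claims \ref{claim.translate} and \ref{claim.induct} and Lemma \ref{lem.height} now give $\hgt(\cW_P)\in\Lambda$.

For the converse, the members of $L$ are the heights of the $\cW_D$. So let $\xi\in\Lambda\setminus L$, and let $D$, $(F_m)$ and $\sQ$ define $\{S:\xi\le[h_S]\}$ as in (\ref{eq.adm}). Replace $F_m$ by $\max_{j\le m}F_j$ if $\sQ=\forall$, and by $\min_{j\le m}F_j$ if $\sQ=\exists$. This does not change the family. Now $\sQ m$ may be read as ``for all large $m$'', or as $\forall^{\cU_0}m$.

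For almost every $d\in D$, the monotone sequence of classes of the $F_m$ modulo $\cG^d$ is not eventually constant. Otherwise the eventual values would combine into one function representing $\xi$. For such $d$, all but finitely many terms of the sequence are at least $|d|$. We may therefore replace $F_m$ by $\max(F_m,|d|)$ on each $B_d$. Lemma \ref{lem.front} then gives a front $D_{d,m}$ above $d$ corresponding to $F_m$.

Consider the scheme which chooses nodes in increasing numerical order, in three stages.
\begin{enumerate}
\item Starting at the root, pass repeatedly to a child until some $d\in D$ is reached.
\item Choose a new child $m$ of the root.
\item Starting at $d$, pass repeatedly to a child until some $e\in D_{d,m}$ is reached.
\end{enumerate}
Its terminal members are the connected sets $\hat e\cup\{m\}$ so obtained. Its ultrafilter lives on a subtree $S$ if and only if
\[
\forall^{\cG_D}d\ \ \forall^{\cU_0}m\ \ \forall^{\cG^d}b\ \ \bigl(m\in S\text{ and }F_m(b)\le h_S(b)\bigr).
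\]
This says that $1\le[h_S]$ and $\xi\le[h_S]$. Since $\xi\notin L$, we have $\xi>1$. So this ultrafilter has height $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} for selective $T$-sums]
Parts (1)--(3) follow from Theorem \ref{thm.belowH} and Lemmas \ref{lem.conn}, \ref{lem.height} and \ref{lem.range}. For (4), let $\cV\le_{RK}\cG$. Then $\cV$ is isomorphic to a connected scheme ultrafilter of the form $f(\cW_B)$. By Corollary \ref{cor.rigid}, for almost all $b$ the set $f(\hat b)$ is a connected subset of $\hat b$. So it equals $\hat t$ for some $t=b\re x(b)$. Thus $\cV\cong\pi_x(\cG)$, and necessarily $x=\hgt(\cV)$.
\end{proof}

We turn to the generic case. Let $\mathbb P$ be the full-support product of the posets $([C_s]^\om,\sse^*)$, $s\in K$. It is $\sigma$-closed, and it adds ultrafilters $\cU_s\ni C_s$.

\begin{lem}\label{lem.generic}
In the $\mathbb P$-extension $V[\vec\cU]$, the $\cU_s$ are pairwise non-isomorphic and selective, and their $T$-sum $\cG$ is $V$-generic for $\mathcal{P}(B)/\Fin^T$. Each $\Fin^T$-positive set is forced into $\cG$ by some condition.
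\end{lem}

\begin{proof}
Every $f:\om\to\om$ lies in $V$. Any condition $(A_s)_{s\in K}$ can be strengthened so that $f$ is constant or one-to-one on a given $A_s$. It can also be strengthened so that $f[A_s]\cap A_{s'}=\emptyset$, for given $s\ne s'$. This proves the first assertion. Each member of $\cG$ contains the leaves of a full subtree $X^\circ$ with $X\in\cH$, and so is positive.

If $Y$ is a full subtree, then any condition with $A_s\sse Y$ for all $s\in Y\cap K$ forces $Y\cap B\in\cG$. This gives the last assertion. Finally, let $\mathcal D\in V$ be dense among the positive sets, and let $(A_s)$ be a condition. The subtree $X=(\bigcup_sA_s)^\circ$ is full. Choose $E\in\mathcal D$ with $E\sse X$, and a full $Y$ with $Y\cap B\sse E$. Then $Y\sse X$. Shrinking $A_s$ to $Y\cap C_s$ for $s\in Y\cap K$ forces $E\in\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} for generic ultrafilters]
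If some positive set forced the theorem to fail, Lemma \ref{lem.generic} would allow us to put that set into $\cG$. So we may assume that $\cG$ arises as in the lemma. Then $V[\cG]\sse V[\vec\cU]$, both models have the reals of $V$, and the theorem holds in $V[\vec\cU]$.

Ultrafilters of $V[\cG]$ remain ultrafilters in $V[\vec\cU]$, and $\le_{RK}$ is absolute between the two models. So are $L$, the sets $N_x$ and the internal functions. Hence so are $\Lambda$ and heights, viewed as final segments of $L$. A map witnessing a Tukey reduction in $V[\cG]$ still does so in $V[\vec\cU]$.

In the other direction, let $\cW_P$ be a connected scheme ultrafilter of $V[\vec\cU]$. The countable object $P$ lies in $V$. We have $\cH\sse\Supp(\cW_B)\sse\Supp(\cW_P)$. So by Lemma \ref{lem.base}, $\cW_P$ is generated by the sets $\partial P|Z$ with $Z\in\Supp(\cW_B)$. As $\cW_B$ is computed from $\cG$, it follows that $\cW_P\in V[\cG]$. The maps (\ref{eq.map}) between such ultrafilters lie in $V[\cG]$ as well.

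The two models therefore have the same ultrafilters Tukey below $\cG$, with the same Tukey order. So the theorem holds in $V[\cG]$.
\end{proof}

\section{The order type of the chain}\label{sec.type}

In this section $T$ is $\al$-uniform and $\cG$ is as in Theorem \ref{thm.main}. For a linear order $M$, let $M^\sigma$ be the set of suprema and infima of nonempty countable subsets of $M$, taken in its Dedekind completion.

We use standard facts about saturation from \cite{CK}, chiefly that ultraproducts by nonprincipal ultrafilters on countable sets are $\aleph_1$-saturated. In the generic case we apply these facts in $V[\vec\cU]$. The resulting statements about countable subsets of $L$ then hold in $V[\cG]$, which has the same reals.

Let $L_d$ be the interval from $0$ to $[b\mapsto|b|]$ in $\om^{B_d}/\cG^d$. By (\ref{eq.fubini}), $L$ is the ultraproduct of the $L_d$ by $\cG_D$, for any front $D$. Write $y\sim y'$ if $|y-y'|\in N_1$. This says that $y$ and $y'$ are at finite distance in $L_t$ for $\cU_0$-almost all children $t$ of the root. So $N_1$ is an initial segment of $\om^B/\cG$, and $(L,<,\sim)$ is $\aleph_1$-saturated.

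Since $N_0=\om$, the points of $\Lambda$ obtained from $x=0$ are those of $L^\sigma$. Let $\Gamma$ be the set of points of $\Lambda\setminus L$ obtained from some $x\ge1$. Then $\Lambda=L^\sigma\cup\Gamma$.

\begin{lem}\label{lem.gaps}
Let $\xi\in\Gamma$. The part of $L$ below $\xi$ has uncountable cofinality, and the part above $\xi$ has uncountable coinitiality. If $y<\xi<y'$ with $y,y'\in L$, then $y\not\sim y'$.
\end{lem}

\begin{proof}
Let $U=\{y\in L:y>\xi\}$. By (\ref{eq.adm}), there is a front $D\ne\{0\}$ such that $(L,<,U)$ is an ultraproduct by $\cG_D$ of structures $(L_d,<,U_d)$, where $U_d$ is a final segment of $L_d$. Since $\xi\notin L$, the set $U$ has no least element and its complement has no greatest element. The first assertion follows by saturation.

If $y\sim y'$, then for almost all $d$ the points $y\notin U_d$ and $y'\in U_d$ are at finite distance. Then $U_d$ has a least element, and so does $U$. This is a contradiction.
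\end{proof}

\begin{cor}\label{cor.shape}
\begin{enumerate}
\item If $\al=k<\om$, then $\Lambda=L=\{0,\dots,k\}$.
\item If $\al\ge\om$, then $L$ and $\Lambda\setminus L$ both have size $\mathfrak c$, and $\Lambda^\sigma=\Lambda$.
\item If $\al=\om$, then $\Lambda=L^\sigma$.
\item If $\al>\om$, then $\Gamma\ne\emptyset$, and so $\Lambda\ne L^\sigma$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose the tree above $t$ is $\beta$-uniform. By induction on $\beta$, for each finite $n\le\beta$, we have $|b|\ge|t|+n$ for $\cG^t$-almost all $b$. If $\beta$ is finite, all leaves above $t$ have level $|t|+\beta$. Hence $\lambda=k$ in case (1), $\lambda\in N_1\setminus\om$ if $\al=\om$, and $\lambda\notin N_1$ if $\al>\om$.

In (2), $L$ is an infinite ultraproduct by $\cU_0$, so it has size $\mathfrak c$. The points $\sup_{n<\om}(y+n)$, for $\lambda-y$ infinite, give $\mathfrak c$ members of $\Lambda\setminus L$, and clearly $|\Lambda|\le\mathfrak c$. Any strictly monotone sequence in $\overline L$ can be interleaved with points of $L$, so its limit lies in $L^\sigma\sse\Lambda$.

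For (3), we have $0\sim\lambda$, so $\Gamma=\emptyset$ by Lemma \ref{lem.gaps}. For (4), the internal function $n\mapsto\min(n,\lambda)$ shows that $\sup N_1\in\Gamma$.
\end{proof}

Now assume CH; it is preserved by our $\sigma$-closed forcings. Let $\eta$ be the saturated dense order without endpoints of size $\aleph_1$. Fix a dense and codense set $\eta'\sse\eta$. The pair $(\eta,\eta')$ is unique up to isomorphism, by a back-and-forth argument. Let $\zeta$ result from replacing each point of $\eta$ by a copy of $\mathbb Z$. A saturated discrete order of size $\aleph_1$ is one of $\zeta$, $\om+\zeta$, $\zeta+\om^*$ and $\om+\zeta+\om^*$, according to its endpoints. Put
\[
M=(\om+\zeta+1)+\sum_{r\in\eta}M_r+(1+\zeta+\om^*),\qquad
M_r=\begin{cases}1+\zeta+1&\text{if }r\in\eta',\\ 1&\text{otherwise.}\end{cases}
\]

\begin{thm}[CH]\label{thm.CH}
The initial Tukey structure below $\cG$ is isomorphic to $(\om+\zeta+\om^*)^\sigma$ if $\al=\om$, and to $M^\sigma$ if $\om<\al<\om_1$. These two orders are not isomorphic.
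\end{thm}

\begin{proof}
The case $\al=\om$ follows from Corollary \ref{cor.shape} and the saturation of $L$. Let $\al>\om$. The $\sim$-classes are convex, and taking midpoints shows that they are densely ordered. By saturation, $L/{\sim}$ has type $1+\eta+1$. Also by saturation, the first class has type $\om+\zeta$, the last has type $\zeta+\om^*$, and the others have type $\zeta$.

By Lemma \ref{lem.gaps}, no point of $\Gamma$ splits a class. The internal functions $n\mapsto\min(y+n,\lambda)$ and $n\mapsto\max(y-n,0)$, applied to $N_1$, show that the supremum and infimum of every class lie in $\Gamma\cup\{0,\lambda\}$. Let $\Gamma'$ consist of the remaining points of $\Gamma$. These have no adjacent class on either side.

There is a point of $\Gamma'$ between any inequivalent $y<y'$. Indeed, $\delta=\lfloor\sqrt{y'-y}\rfloor$ lies above $N_1$, so $\xi=\sup\{y+n\delta:n\in N_1\}$ lies between $y$ and $y'$. The part of $L$ below $\xi$ is closed under adding $\delta$, and the part above is closed under subtracting $\delta$. Hence $\xi\in\Gamma'$.

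Let $O$ be the order consisting of $\Gamma'$ and all classes other than the first and last. It has size $\aleph_1$, and both kinds of points are dense in it. Let $A<A'$ be countable subsets of $O$. By Lemma \ref{lem.gaps}, we can replace each point of $A\cap\Gamma'$ by a larger class in $O$ that is still below $A'$. We can then treat $A'$ symmetrically. Saturation of $L/{\sim}$ now gives a class in $O$ between $A$ and $A'$. So $O$, with the classes distinguished, is isomorphic to $(\eta,\eta')$.

It follows that $L\cup\Gamma\cong M$. By Corollary \ref{cor.shape}(2), $\Lambda=(L\cup\Gamma)^\sigma\cong M^\sigma$.

Finally, every point of $L^\sigma$ has an immediate neighbor or is the limit of a strictly monotone $\om$-sequence. By Lemma \ref{lem.gaps}, points of $\Gamma$ have neither property. This distinguishes the two orders.
\end{proof}

\section{Further directions}\label{sec.further}

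The finite chains of \cite{D1}, the Boolean algebras of \cite{DMT} and the structure found in \cite{Oz} are all finite distributive lattices, once the principal type is counted. Theorem \ref{thm.supp} shows that every such lattice occurs.

\begin{prop}\label{prop.lattice}
Suppose there are infinitely many pairwise non-isomorphic selective ultrafilters, as there are under CH. Then every finite distributive lattice is the initial Tukey structure below some ultrafilter.
\end{prop}

\begin{proof}
By Birkhoff's theorem, the lattice is that of the down-sets of a finite poset $R$, which we may assume nonempty. Fix a linear extension of $R$. Let $K$ be the set of pairs $(a,e)$ with $a\in R$ and $e:\{c:c<_Ra\}\to\om$. Choose $\cU_{a,e}$ and $C_{a,e}$ as in Section \ref{sec.basics}, and let $\Omega_a=\bigcup_eC_{a,e}$.

For a down-set $J$, consider the scheme which runs through the $a\in J$ in order and chooses $t_a\in C_{a,e}$, where $e(c)=t_c$ for $c<_Ra$. Let $\cW_J$ be its ultrafilter. The image $\mathcal Z_a$ of $\cW_J$ under the coordinate $t_a$ is the same for all $J\ni a$, because the choices of the $t_c$ with $c\not\le_Ra$ do not affect it. Thus $\Supp(\cW_J)=\bigcap_{a\in J}\mathcal Z_a$. Since $\Omega_a\in\mathcal Z_a$, Theorem \ref{thm.supp} gives $\cW_J\le_T\cW_{J'}$ if and only if $J\sse J'$.

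Let $\cW\le_T\cW_R$. By Theorem \ref{thm.belowH} we may assume $\cW$ is a scheme ultrafilter, and then $\Supp(\cW_R)\sse\Supp(\cW)$. Let $J$ be the set of $a$ such that $\cW$-almost all $q$ meet $\Omega_a$. If $Z\in\bigcap_{a\in J}\mathcal Z_a$, then $\cW$ lives on $Z\cup\bigcup_{a\notin J}\Omega_a$, and hence on $Z$. If $Z\notin\mathcal Z_a$ for some $a\in J$, then $\cW$ lives on $\om\setminus(Z\cap\Omega_a)$, and hence not on $Z$. So $\Supp(\cW)=\bigcap_{a\in J}\mathcal Z_a$.

It remains to see that $J$ is a down-set. Let $c<_Ra\in J$. For almost all $q$, choose $e$ such that $q$ meets $C_{a,e}$, and put $f(q)=e(c)$. For each $X\in\cH$, the ultrafilter $\cW_R$, and hence $\cW$, lives on the complement of $\bigcup\{C_{a,e}:e(c)\notin X\cap\Omega_c\}$. So $f(q)\in X\cap\Omega_c$ for almost all $q$. By Lemma \ref{lem.free}, $f(q)\in q$ for almost all $q$. Thus $c\in J$, and $\cW\equiv_T\cW_J$.
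\end{proof}

We close with two questions which our methods leave unanswered.

\begin{problem}
Can a finite non-distributive lattice be the initial Tukey structure below an ultrafilter?
\end{problem}

\begin{problem}
When CH fails, can the order type of $\Lambda$ distinguish between uniform trees of different ranks $\al>\om$?
\end{problem}

\end{document}
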